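\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem A}
\newtheorem*{corollaryb}{Corollary B}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title{A short classification of the quotients of\\ gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wright proved that a Ricci-flat anti-self-dual ALE 4-manifold which is neither flat nor simply connected is a K\"ahler cyclic quotient of a Gibbons--Hawking space. We give a short proof. All the non-cyclic groups at infinity are excluded at once, using the fact that a lens space is non-zero in the third homology of its fundamental group. No list of space form groups, Rokhlin invariant or eta invariant is needed. We also obtain the exact count of the quotients of a Gibbons--Hawking space, which corrects the count in the original statement.
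\end{abstract}

\section{Introduction}

When K\"ahler--Einstein surfaces degenerate without collapsing, the spaces that bubble off are Ricci-flat, anti-self-dual and asymptotically locally Euclidean (ALE). Compactness arguments therefore call for a list of such spaces. Kronheimer \cite{K1}, \cite{K2} found the simply connected ones, and Wright \cite{Wright} determined which of them have quotients.

Wright works through the 3-dimensional spherical space form groups, treating the binary icosahedral, octahedral, tetrahedral and dihedral cases in turn. The third case requires a Rokhlin invariant, and the fourth requires eta invariants and reciprocity laws for Dedekind sums. We replace this analysis by two short lemmas, one topological and one about finite subgroups of $SO(4)$, and prove the theorem in the following form.

\begin{maintheorem}
Let $X$ be a Ricci-flat anti-self-dual ALE 4-manifold which is neither flat nor simply connected. Then $X$ is K\"ahler, and it is the quotient of a Gibbons--Hawking space by a finite cyclic group of isometries.

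Moreover, let $M$ be any non-flat Gibbons--Hawking space, with monopole set $F \subset \R^3$ placed so that its center of mass is $0$. Every group of isometries acting freely on $M$ descends isomorphically to a cyclic subgroup $C < SO(3)$ which preserves $F$ and acts freely on it. Every such $C$ occurs, and the freely acting groups which descend to $C$ correspond bijectively to the faithful characters $\chi: C \to S^1$.
\end{maintheorem}

\begin{remark} \label{R:Count}
The faithful characters of $C$ form a single orbit under $\Aut(C)$. Wright's proof identifies them for this reason, and he states the result as a one-to-one correspondence between the quotients and the groups $C$. With that identification, his statement is contained in Theorem~A. Without it the correspondence is not one-to-one, because different characters can give non-isometric quotients (Section~\ref{S:Consequences}).
\end{remark}

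\begin{remark}
The case in which $X$ is assumed K\"ahler was stated by Nakajima \cite{Nakajima} and proved by \c{S}uvaina \cite{Suvaina}. She relates these manifolds to smoothings of the singularities $\frac{1}{dn^2}(1, dnm-1)$, where the choice of character is already visible in the parameter $m$. These singularities come from a classification of Koll\'ar and Shepherd-Barron \cite{KSB}, of which Manetti \cite{Manetti} gave a topological proof. We use none of these results.

From \cite{Wright} we keep the exact sequence of Section~\ref{S:Setup} and the idea of examining the circle over the center of mass, and we prove what we need of both. The obstruction in Lemma~\ref{L:Lens} is classical in the theory of periodic maps \cite{CF}. What we add is that, combined with Lemma~\ref{L:Group}, it settles every non-cyclic case. We also use maximal tori in place of Wright's study of holomorphic curves and of the Eguchi--Hanson metric.
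\end{remark}

Write $X(C,\chi)$ for the quotient of $M$ determined by $C$ and $\chi$. The proof also tells us when two of these are the same Riemannian manifold.

\begin{corollaryb}
Non-trivial quotients $X(C,\chi)$ and $X(C',\chi')$ of $M$ are isometric if and only if some $A \in O(3)$ preserving $F$ satisfies $C' = ACA^{-1}$ and $\chi'(AcA^{-1}) = \chi(c)^{\det A}$ for all $c \in C$.
\end{corollaryb}

\section{ALE spaces and gravitational instantons}

Our Riemannian 4-manifolds are connected, oriented and complete. Such a manifold is \emph{ALE} if it is the union of a compact manifold with boundary and an end $E \cong (\R^4 \setminus B)/H$ on which
\[
\partial^\alpha(g_{ij} - \delta_{ij}) = O(r^{-\tau-|\alpha|})
\]
for some $\tau > 0$ and all $\alpha$. Here $B$ is a ball about $0$, the chart is oriented, and $H < SO(4)$ is a finite group acting freely on $S^3$. We call $H = \pi_1(E)$ the \emph{group at infinity}. For a Ricci-flat metric the chart can be chosen with $\tau = 4$ \cite{BKN}, which is the decay assumed by Kronheimer.

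Like Wright, we take the hyperk\"ahler case as known. The Gibbons--Hawking spaces are recalled in Section~\ref{S:Ansatz}.

\begin{theorem}[{Kronheimer \cite[Theorems 1.2 and 1.3]{K2}; see also \cite{Hitchin}}] \label{T:Kronheimer}
A hyperk\"ahler ALE 4-manifold with group at infinity $\Gamma$ is diffeomorphic to the minimal resolution of $\C^2/\Gamma$, and hence is simply connected. If $\Gamma$ is cyclic, the manifold is isometric to a Gibbons--Hawking space.
\end{theorem}

\subsection{Subgroups of $SO(4)$}

The group $SO(4)$ is the product of two commuting copies of $SU(2)$ which meet in $\{\pm 1\}$. We write $SU(2)$ for the kernel of the action on $\Lambda^+\R^4$, and $SU(2)'$ for the other copy. In each of them, $-1$ is the only element of order 2. The projection
\[
\phi: SO(4) \to SO(4)/SU(2)' \cong SO(3)
\]
restricts to the double covering on $SU(2)$. This covering takes non-cyclic finite groups to non-cyclic groups, since the preimage of a circle subgroup is a circle.

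A non-cyclic finite subgroup of $SO(3)$ is dihedral or one of $A_4$, $S_4$, $A_5$. We need only one consequence:
\begin{itemize}
\item[$(*)$] such a group has even order and is generated by elements of prime order.
\end{itemize}

\section{Setup and strategy} \label{S:Setup}

Let $X$ be as in Theorem~A, with end $E$, group at infinity $H$, universal cover $\tX$ and fundamental group $G$. Since $X$ is Ricci-flat and anti-self-dual, the bundle $\Lambda^+$ is flat. The parallel self-dual 2-forms on $\tX$ therefore form a 3-dimensional space $\cP$, and $\tX$ is hyperk\"ahler.

\begin{prop} \label{P:Setup}
The cover $\tX$ is ALE, and its group at infinity $\Gamma$ fits into an exact sequence
\[
1 \to \Gamma \to H \to G \to 1.
\]
Furthermore, $\Gamma \subset SU(2)$ and $H \not\subset SU(2)$.
\end{prop}

\begin{proof}
Each component of the preimage of $E$ in $\tX$ is a finite cover of $E$, so it is unbounded and has compact boundary. If there were two components, $\tX$ would have at least two ends and would contain a line. By the splitting theorem \cite{CG} it would be the product of $\R$ and a Ricci-flat 3-manifold, hence flat. So the preimage is connected, which means that $H = \pi_1(E) \to G$ is onto. Thus $G$ is finite, and $\tX$ is ALE with end $(\R^4 \setminus B)/\Gamma$, where $\Gamma$ is the kernel.

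Pull a form $\omega \in \cP$ back to $\R^4 \setminus B$. Its coefficients are bounded, and since $\omega$ is parallel their derivatives are $O(r^{-1-\tau})$. Integrating along rays and great circles shows that $\omega$ tends at infinity to a constant self-dual form of the same length. This gives an $H$-equivariant isomorphism $\cP \to \Lambda^+\R^4$, where $H$ acts on $\cP$ through $G$. In particular $\Gamma$ acts trivially on $\Lambda^+\R^4$, so $\Gamma \subset SU(2)$. If $H \subset SU(2)$, then all of $\cP$ descends to $X$. Then $X$ is hyperk\"ahler, and so is simply connected by Theorem~\ref{T:Kronheimer}, contrary to assumption.
\end{proof}

We first show that $\Gamma$ is cyclic, and then find the free actions on a Gibbons--Hawking space.

\section{Non-cyclic cases}

\begin{lemma} \label{L:Lens}
Every element of prime order in $H$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $h \in H$ has prime order $p$ and non-trivial image $f \in G$. The manifold $X' = \tX/\langle f \rangle$ has fundamental group $\Z_p$, and its end has cross-section $Y = S^3/\langle \Gamma, h \rangle$. Let $L$ be the lens space $S^3/\langle h \rangle$, and consider
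\[
L \longrightarrow Y \longrightarrow X' \longrightarrow K(\Z_p,1),
\]
where the last map classifies the covering $\tX \to X'$. The composite is an isomorphism on $\pi_1$. Since $\pi_2(L) = 0$, a $K(\Z_p,1)$ is obtained from $L$ by attaching cells of dimension at least 4, so the composite is onto $H_3(K(\Z_p,1);\Z) = \Z_p$. But $Y$ bounds a compact oriented region of $X'$, so the middle map is zero on $H_3$. This is a contradiction.
\end{proof}

\begin{lemma} \label{L:Group}
Let $H < SO(4)$ be any finite group, and put $K = H \cap SU(2)$. If $K$ is not cyclic and contains every element of prime order in $H$, then $K = H$.
\end{lemma}

\begin{proof}
The group $\phi(K)$ is not cyclic, so by $(*)$ it has an element of order 2. This lifts to some $j \in K$ with $j^2 = -1$. In particular $-1 \in K$.

The kernel of $\phi|_H$ is $H \cap SU(2)'$. It has no element of odd prime order, since such an element would not be in $K$. It has no element $b$ of order 4, since $jb$ would then be an element of order 2 not in $K$. So the kernel is $\{\pm 1\}$.

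Now $\phi(H)$ is not cyclic either. By $(*)$, the group $H$ is generated by $-1$ and the elements $h$ for which $\phi(h)$ has prime order. Take such an $h$, and call that order $p$, so that $h^p = \pm 1$. If $h^p = 1$, or if $p$ is odd, then one of $\pm h$ has order $p$, and so $h \in K$. Otherwise $p = 2$ and $h^2 = -1$. Write $h = ab$ with $a \in SU(2)$ and $b \in SU(2)'$. Since $\phi(a)$ has order 2, we have $a^2 = -1$. Hence $b^2 = 1$, so $b = \pm 1$, and again $h \in K$.
\end{proof}

If $\Gamma$ were not cyclic, then by Lemma~\ref{L:Lens} the group $K \supset \Gamma$ would satisfy the hypotheses of Lemma~\ref{L:Group}. This would give $H \subset SU(2)$, contradicting Proposition~\ref{P:Setup}. So $\Gamma$ is cyclic, and $\tX$ is a Gibbons--Hawking space by Theorem~\ref{T:Kronheimer}.

\section{Cyclic case}

\subsection{Gibbons--Hawking ansatz} \label{S:Ansatz}

Let $F \subset \R^3$ be a set of $k$ points with center of mass $0$, and put $V(x) = \frac12 \sum_{q \in F} |x-q|^{-1}$. The Gibbons--Hawking space $M$ \cite{GH} is a hyperk\"ahler ALE manifold with an isometric action of $S^1$, whose orbit map is $\pi: M \to \R^3$. Over each point of $F$ there is a single fixed point. Over $\R^3 \setminus F$ the map $\pi$ is a principal bundle, with a connection form $\theta$ such that
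\begin{equation} \label{E:GH}
ds^2 = V|dx|^2 + V^{-1}\theta^2, \qquad d\theta = {*dV}.
\end{equation}
The space $\cP$ of parallel self-dual forms consists of the forms
\begin{equation} \label{E:Forms}
\omega_v = \langle v, dx \rangle \wedge \theta + V\, {*\langle v, dx \rangle}, \qquad v \in \R^3,
\end{equation}
and $\omega_v$ is a K\"ahler form when $|v| = 1$. The metric is flat exactly when $k = 1$, so we assume $k \geq 2$.

Let $\xi$ be the generator of the circle action, with $\theta(\xi) = 1$, and let $N$ be the group of isometries $f$ with $f_*\xi = \pm\xi$. The next lemma is standard; compare \cite{Wright}, \cite{HV}.

\begin{lemma} \label{L:Descend}
\begin{itemize}
\item[(a)] Each $f \in N$ covers a map $\bar f \in O(3)$ preserving $F$, and
\[
f_*\xi = (\det \bar f)\,\xi, \qquad f^*\omega_v = (\det \bar f)\,\omega_{\bar f^{-1}v}.
\]
\item[(b)] Each $A \in O(3)$ preserving $F$ is covered by an element of $N$, unique up to composition with $S^1$.
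\item[(c)] If $f_*\xi = -\xi$, then $f$ has either one or two fixed points in $\pi^{-1}(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $f_*\xi = \epsilon\xi$. Then $f$ permutes the orbits, and the induced map $\bar f$ of $\R^3$ preserves $F$. Since $V = |\xi|^{-2}$ and $\theta = V\xi^\flat$, the map $f$ preserves $V$ and satisfies $f^*\theta = \epsilon\theta$. By (\ref{E:GH}), $\bar f$ preserves $|dx|^2$, so it is a Euclidean motion. It fixes the center of mass of $F$, so it is linear. Pulling back $d\theta = {*dV}$ gives $\epsilon = \det\bar f$, and (\ref{E:Forms}) gives the last formula.

(b) Put $\epsilon = \det A$. The pullback by $A$ of the bundle with connection $\theta$ has curvature $\epsilon\,{*dV}$. As $\R^3 \setminus F$ is simply connected, a circle bundle with connection over it is determined by its curvature, up to an isomorphism which is unique modulo constant rotations. So over $\R^3 \setminus F$ there is a lift $f$ of $A$ with $f_*\xi = \epsilon\xi$ and $f^*\theta = \epsilon\theta$, unique up to $S^1$. It is an isometry by (\ref{E:GH}). It extends to the metric completion $M$, smoothly by the Myers--Steenrod theorem.

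(c) The fiber $\pi^{-1}(0)$ is either a point or a circle which $f$ reflects.
\end{proof}

\subsection{Isometries}

The group $\Isom(M)$ is compact, because it preserves the non-empty compact set on which $|\Rm|$ is largest. It preserves the orientation, because $W_+ = 0$ and $W_- \not\equiv 0$, and so it acts on $\cP$. Let $T$ be the identity component of the kernel of this action. Then $T$ is a compact connected normal subgroup containing $S^1$. Let $\ft$ be its Lie algebra.

\begin{lemma} \label{L:Torus}
Either $T = S^1$, or $\ft \cong \mathfrak{su}(2)$ and $k = 2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Descend}(a), an element $f \in T$ with $f_*\xi = \xi$ covers $\Id$, and one with $f_*\xi = -\xi$ covers $-\Id$. In the first case $f \in S^1$ by part (b). So $S^1$ is a maximal torus of $T$, and either $T = S^1$ or $\ft \cong \mathfrak{su}(2)$.

If $\ft \cong \mathfrak{su}(2)$, choose $w \in T$ with $w_*\xi = -\xi$. Since $w$ covers $-\Id$, its fixed points lie in $\pi^{-1}(0)$, so there are at most two. But $w$ is conjugate to an element of the maximal torus $S^1$, so it has at least $k$ fixed points. Hence $k = 2$.
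\end{proof}

\begin{lemma} \label{L:Commute}
A group $G$ of isometries acting freely on $M$ commutes with $S^1$.
\end{lemma}

\begin{proof}
Let $f \in G$ be non-trivial, and consider the automorphism $f_*$ of $\ft$. By Lemma~\ref{L:Torus}, $T$ acts transitively on the lines in $\ft$. If $f_*$ had the eigenvalue $-1$, some conjugate of $f$ would therefore reverse $\xi$, and would have a fixed point by Lemma~\ref{L:Descend}(c). So $-1$ is not an eigenvalue, and it suffices to show that $f_*^2 = \Id$.

This is clear if $T = S^1$. Otherwise $k = 2$, and $f_*$ is a rotation of $\ft \cong \R^3$, so it has an axis. Some conjugate of $f$ then preserves $\xi$, and permutes its two zeros. Thus $f^2$ has a fixed point, and $f^2 = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $G$ be a non-trivial group of isometries acting freely on $M$. By Lemmas \ref{L:Commute} and \ref{L:Descend}(a), it descends to a group $C < SO(3)$ preserving $F$. The fibers over $F$ are points, and $G$ permutes them freely. So $G$ is finite, $G \to C$ is an isomorphism, and $C$ acts freely on $F$. In particular $0 \notin F$.

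Whenever $0 \notin F$, an isometry $f$ commuting with $S^1$ acts on the circle $\pi^{-1}(0)$ as an element $t(f) \in S^1$. By Lemma~\ref{L:Descend}, the map $f \mapsto (\bar f, t(f))$ is an isomorphism from the centralizer of $S^1$ onto
\begin{equation} \label{E:Centralizer}
\{A \in SO(3) \mid AF = F\} \times S^1.
\end{equation}
Thus $G$ is the graph of a unique character $\chi: C \to S^1$. This character is faithful, because $G$ acts freely on $\pi^{-1}(0)$. So $C$ is cyclic, and it consists of rotations about one axis. If $v$ is a unit vector along the axis, then $G$ preserves $\omega_v$ by Lemma~\ref{L:Descend}(a), so $M/G$ is K\"ahler. Applied to $M = \tX$, this proves the first part of the theorem.

Conversely, let $C < SO(3)$ be a non-trivial cyclic group acting freely on $F$, and let $\chi$ be a faithful character of $C$. The axis $\ell$ of $C$ misses $F$, so $0 \notin F$, and the graph of $\chi$ in (\ref{E:Centralizer}) is a group $G$ of isometries. A non-trivial $f \in G$ can have fixed points only over $\ell$. Since $f$ preserves $\theta$, it commutes with parallel transport along $\ell$. It therefore acts on every fiber over $\ell$ by the same rotation $\chi(\bar f) \neq 1$. Hence $G$ acts freely.
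\end{proof}

\section{Consequences} \label{S:Consequences}

\begin{proof}[Proof of Corollary~B]
As $M$ is simply connected, two quotients are isometric exactly when their deck groups are conjugate in $\Isom(M)$. Conjugation by a lift of $A \in O(3)$ acts on (\ref{E:Centralizer}) by $(c,t) \mapsto (AcA^{-1}, t^{\det A})$, so the condition is sufficient. If $k \geq 3$, then $S^1 = T$ is normal in $\Isom(M)$. Hence $\Isom(M) = N$, and the condition is also necessary. If $k = 2$, the condition always holds: $C$ and $C'$ are generated by half-turns exchanging the two monopoles, and these are conjugate by a rotation about the line through $F$.
\end{proof}

For the example promised in Remark~\ref{R:Count}, let $F$ be the vertex set of a regular pentagon. Exactly one non-trivial subgroup of $SO(3)$ acts freely on $F$, namely the group $C \cong \Z_5$ of rotations in its plane. Conjugation by a symmetry of $F$ acts on $C$ by $c \mapsto c^{\pm 1}$. So if $\chi$ is faithful, Corollary~B shows that $X(C,\chi)$ and $X(C,\chi^2)$ are not isometric, although they determine the same subgroup of $SO(3)$.

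\end{document}
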